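\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Poisson-Pinsker factors beyond amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy proved that, for a countable amenable group, the Pinsker factor of a Poisson suspension is Poissonian. We prove this for Zimmer-amenable actions of arbitrary countable groups, for both Rokhlin and sofic entropy. Amenability cannot be dropped altogether: a sofic group is amenable if and only if all its Poisson suspensions have a Poissonian outer Rokhlin Pinsker factor. Non-abelian free groups and $\mathrm{SL}_n(\Z)$, $n\ge2$, have counterexamples with a free ergodic base. The dichotomy between totally positive Poisson entropy and the existence of a Poisson-Pinsker factor nevertheless holds for every non-atomic ergodic action of every countable group.
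\end{abstract}

\subjclass[2020]{Primary 37A40, 37A35; secondary 37A15, 60G55}
\keywords{Poisson suspensions, Pinsker factor, Rokhlin entropy, amenable actions}
\maketitle

\section{Introduction}

The Poisson entropy of an infinite measure preserving action is the entropy of its Poisson suspension. Janvresse, Meyerovitch, Roy and de la Rue \cite{JMRR} showed that an ergodic $\Z$-action with a factor of zero Poisson entropy has a largest such factor, its \emph{Poisson-Pinsker factor}. Roy \cite{Roy} then proved, for every countable amenable group, that the Pinsker factor of a suspension is \emph{Poissonian}: it is the suspension of a factor of an invariant part of the base. He deduced that an ergodic action either has totally positive Poisson entropy or has a Poisson-Pinsker factor.

Pinsker factors have since been defined for all countable groups through Rokhlin entropy, and for sofic groups through sofic entropy. Roy's proof uses the product formula for Pinsker factors, which Seward \cite{S1} and Hayes \cite{H} have extended to actions weakly contained in a Bernoulli shift. It also uses the fact that the entropy of a factor does not depend on the ambient system. For non-amenable groups this can fail, as in the example of Ornstein and Weiss \cite{OW}.

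We show that it suffices for the \emph{action} to be amenable, whatever the group (Theorem \ref{thm:main}). We then ask whether this hypothesis can be removed too. The answer is negative for every non-amenable sofic group, so Roy's theorem characterizes amenability among sofic groups (Theorem \ref{thm:iff}). His dichotomy, in contrast, needs no amenability at all (Theorem \ref{thm:dich}).

For a general non-amenable sofic group we construct two systems, of which only the first is ergodic, and prove that at least one is a counterexample. We obtain ergodic counterexamples for non-amenable treeable groups and for sofic groups with a separable non-abelian free subgroup of infinite index. We do not know whether an ergodic one always exists.

The positive result combines the product formulas of \cite{S1,H}, Roy's idea of dividing the intensity, and an approximation property of Poissonian extensions (Proposition \ref{prop:split}). The last is a relative form of the weak containment of suspensions in Bernoulli shifts, for which see Bevilacqua and Bowen \cite[Section 5]{BB} and the related work of Fr\k{a}czyk \cite{F}. The counterexamples transfer the Ornstein--Weiss phenomenon, studied further in \cite{GS}, to Poisson processes.

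\section{Background on Poisson suspensions and entropy}

Throughout, $G$ is a countably infinite group with identity $e$. A \emph{system} is a standard $\sigma$-finite measure space $(X,\mu)$ with a measure preserving $G$-action. Atoms and finite total mass are allowed. Null sets are ignored, factors are identified with invariant $\sigma$-algebras, and $L^2$-spaces are real until the last section. We write $B=[0,1]^G$ for the Bernoulli shift, with $(gu)(h)=u(g^{-1}h)$. Note that $B\times B\cong B$.

\subsection{Suspensions and Poissonian factors}

The suspension $X_t^*$ is the probability system given by the Poisson process $\omega$ of intensity $t\mu$. We put $X^*=X_1^*$ and $N_D(\omega)=\omega(D)$. See \cite{LP} for the mapping and marking theorems, the Mecke formula and the chaos decomposition.

A \emph{partial factor} $\cP$ is an invariant set $K\subset X$, possibly null, together with an invariant $\sigma$-algebra on $K$ on which $\mu$ is $\sigma$-finite. It is a \emph{factor} if $K=X$. By convention, $\cP$-measurable functions vanish off $K$. The factors $\cP^*=\sigma(N_D:D\in\cP)$ are called \emph{Poissonian}. For $f\in L^1(\mu)$,
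\begin{equation}\label{eq:int}
\textstyle\int f\,d\omega\text{ is $\cP^*$-measurable}\ \Longrightarrow\ f\text{ is $\cP$-measurable}.
\end{equation}
Indeed, given $\cP^*$, the points in $K$ are chosen independently in their fibres and those outside $K$ form an independent Poisson process. A sum of independent variables is constant only if each term is. In particular, $\cC^*\subset\cP^*$ if and only if $\cC\subset\cP$.

\subsection{Fock space structure}

The first chaos of $L^2(X^*)$ consists of the compensated integrals $I(f)$, $f\in L^2(\mu)$. The exponential vector $\cE(f)$ has components $1$ and $I(f)$ in the chaoses of order $0$ and $1$, and $\langle\cE(f),\cE(f')\rangle=\exp\langle f,f'\rangle$. For simple $f$,
\[
\cE(f)(\omega)=\exp\Big(-\int f\,d\mu\Big)\prod_{x\in\omega}(1+f(x)).
\]
The space $L^2(\cP^*)$ is the closed span of the $\cE(f)$ with $f\in L^2(\cP)$.

\subsection{Pinsker factors and Poisson entropy}

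Write $\sigma_G(\alpha)$ for the invariant $\sigma$-algebra generated by a partition $\alpha$. The \emph{Pinsker factor} $\Pi(Z)$ of a probability system $Z$ consists of the sets $E\subset Z$ which belong to $\sigma_G(\alpha)$ for countable partitions $\alpha$ of $Z\times B$ of arbitrarily small Shannon entropy. Equivalently, $E\in\Pi(Z)$ if
\begin{itemize}
\item[$(*)$] for each $\varepsilon>0$ there are a finite partition $\alpha$ of $Z\times B$ with $H(\alpha)<\varepsilon$, a finite $F\subset G$, and $E'\in\bigvee_{g\in F}g\alpha$ with $\Pr(E\triangle E')<\varepsilon$.
\end{itemize}
To pass from $(*)$ to the definition, adjoin $E\triangle E'$ to $\alpha$.

For free actions, $\Pi(Z)$ is the outer Rokhlin Pinsker factor, by \cite[Theorem 1.9]{S1}. The copy of $B$ only serves to treat non-free actions. For amenable $G$, $\Pi(Z)$ is the classical Pinsker factor, since Rokhlin and Kolmogorov entropy then agree on free actions \cite{AS}. We use three elementary properties.
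\begin{itemize}
\item[(a)] If $Z$ is a factor of $Z'$, then $\Pi(Z)\subset\Pi(Z')$.
\item[(b)] A set $E$ fixed by an infinite subgroup $\Lambda$ lies in $\Pi(Z)$.
\item[(c)] If $Z_0\subset Z$ is invariant and non-null, then $\Pi(Z_0)$ is the trace of $\Pi(Z)$ on $Z_0$.
\end{itemize}
Property (a) is clear, and (b) follows from $E=\Lambda(E\cap\{u(e)<\varepsilon\})$. For (c), restrict partitions in one direction. In the other, add the complement of $Z_0$ to the largest cell and use (b).

A partial factor $\cC$ has \emph{zero Poisson entropy} if $\Pi(\cC^*)=\cC^*$, where $\cC^*$ is regarded as a system in its own right. If no non-null partial factor has this property, $X$ has \emph{totally positive Poisson entropy}.

\subsection{The product formula}

A probability system is \emph{weakly contained} in $B$ if the joint law of finitely many translates of any of its finite partitions can be approximated using partitions of $B$. If $Z_1$ and $Z_2$ are weakly contained in $B$, then
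\begin{equation}\label{eq:prod}
\Pi(Z_1\times Z_2)=\Pi(Z_1)\otimes\Pi(Z_2).
\end{equation}
Seward \cite[Corollary 1.10]{S1} proves this for free actions weakly contained in all free actions. By \cite{AW} his result applies to the systems $Z_i\times B$, and intersecting with $Z_1\times Z_2$ gives \eqref{eq:prod}.

In \cite{S1} entropies are conditioned on the invariant $\sigma$-algebra $\mathcal I$. This gives the same Pinsker factor. Indeed, (b) covers $\mathcal I$, and the rank $r$ of a cell of $\alpha$, in order of decreasing conditional mass, satisfies $\E\log r\le H(\alpha\mid\mathcal I)$. So $H(r)$ is small when $H(\alpha\mid\mathcal I)$ is.

\subsection{Sofic models}

Let $\sigma:G\to\mathrm{Sym}(V)$ be a map, with $V$ finite, and let $\alpha$ be a finite-valued function on $Z$. For finite $F\subset G$, an $(\alpha,F,\delta)$-\emph{model} is a function $a$ on $V$ such that the law of $(a(\sigma(g)^{-1}v))_{g\in F}$, for uniform $v$, is within $\delta$ of the law of $(\alpha(g^{-1}z))_{g\in F}$. We call $Z$ \emph{sofic} if, for all $\alpha,F,\delta$, models exist over arbitrarily good sofic approximations $\sigma$.

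Given a sofic approximation sequence $\Sigma=(\sigma_i,V_i)$, the outer sofic Pinsker factor $\Pi_\Sigma(Z)$ consists of the sets $E$ such that
\[
\inf_{\alpha,F,\delta}\ \limsup_i\frac1{|V_i|}\log\#\{\rho\circ a:\ a\text{ is an $(\alpha,F,\delta)$-model on }V_i\}\le0,
\]
where $\alpha$ ranges over the functions for which $1_E=\rho\circ\alpha$ with some $\rho$. Property (a) holds for $\Pi_\Sigma$. So does \eqref{eq:prod} for systems weakly contained in $B$, by \cite[Theorems 1.1 and 1.2]{H}.

\subsection{Amenable actions}

The system $X$ is \emph{amenable} if there are measurable maps $m_n:X\to\mathrm{Prob}(G)$ such that, with $m_n^g(x)=g^{-1}m_n(gx)$,
\begin{equation}\label{eq:am}
\int_A\|m_n^g(x)-m_n(x)\|_1\,d\mu(x)\longrightarrow0\qquad(g\in G,\ \mu(A)<\infty).
\end{equation}
This is a standard form of Zimmer's definition \cite{ADR}. It passes to invariant subsets, to products with a trivial action, and, by averaging over fibres, to factors. All actions of amenable groups are amenable. Other examples are $G/\Lambda$ with $\Lambda$ amenable, Maharam extensions of Poisson boundaries, and the linear action of $\mathrm{SL}_2(\Z)$ on $\R^2$.

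\section{The main results}

Call a factor map $\pi:Z'\to Z$ of probability systems \emph{approximately split} if there are measure preserving maps $\theta_n:Z\times B\to Z'$ such that
\begin{itemize}
\item $\pi\theta_n(z,u)=z$;
\item for all $g\in G$ and $E\subset Z'$, the preimages of $E$ under $\theta_n$ and $g^{-1}\theta_ng$ differ by a set whose measure tends to $0$.
\end{itemize}
When $Z$ is a point, this implies that $Z'$ is weakly contained in $B$. The following observation is a variant of \cite[Lemma 1.1]{S1}.

\begin{lem}\label{lem:split}
If $Z'\to Z$ is approximately split, then $\Pi(Z)=\Pi(Z')\cap Z$. The same holds for $\Pi_\Sigma$ if $Z$ is weakly contained in $B$.
\end{lem}

\begin{proof}
One inclusion is (a). Let $E\in\Pi(Z')\cap Z$ and take $\alpha,F,E'$ on $Z'\times B$ as in $(*)$. Pull $\alpha$ back by $\theta_n\times\mathrm{id}$ to $Z\times B\times B$. Its entropy is unchanged, and its translates are asymptotic to the pull-backs of the translates of $\alpha$. Since $E$ pulls back to itself, $(*)$ holds in $Z$.

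In the sofic case, if $1_E=\rho\circ\alpha$ on $Z'$, then $1_E=\rho\circ\alpha\circ\theta_n$ on $Z\times B$. For large $n$, every $(\alpha\circ\theta_n,F,\delta/2)$-model is an $(\alpha,F,\delta)$-model. Thus $\Pi_\Sigma(Z')\cap Z$ is contained in $\Pi_\Sigma(Z\times B)\cap Z$, which equals $\Pi_\Sigma(Z)$ by \eqref{eq:prod}.
\end{proof}

\begin{prop}\label{prop:split}
If $X$ is amenable and $\cC$ is a partial factor, then $X^*\to\cC^*$ is approximately split. In particular, $X^*$ is weakly contained in $B$.
\end{prop}

\begin{proof}
Let $K$ carry $\cC$. Since $X^*=K^*\times(X\setminus K)^*$ and products of approximately split maps are approximately split, we may assume $K=\emptyset$ or $K=X$. For the second condition in the definition, it suffices that the configurations $\theta_n$ and $g^{-1}\theta_ng$ agree with probability tending to $1$ on each member of an exhausting sequence of sets of finite measure. We use two standard couplings (see \cite{AnS}).

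Suppose $K=\emptyset$. Let $\zeta$ map a uniform variable to a Poisson process on $X\times\R_+$ of intensity $\mu\otimes\mathrm{Leb}$. Let $G$ act trivially on $\R_+$, and put
\[
\theta_n(u)=\sum_{h\in G}\ \sum_{(x,s)\in h\zeta(u(h))}1_{\{s<m_n(x)(h)\}}\,\delta_x.
\]
This is a Poisson process of intensity $\mu$. The map $g^{-1}\theta_ng$ is given by the same formula with $m_n^g$ in place of $m_n$. The probability that the two differ on $A$ is therefore at most the integral in \eqref{eq:am}.

Suppose $K=X$. Let $q:X\to(Y,\nu)$ be the factor map, and write $\mu=\int\mu_y\,d\nu(y)$ with $g\mu_y=\mu_{gy}$. Choose $m_n$ satisfying \eqref{eq:am} on $Y$. The particles of $\eta\in Y^*$ are the pairs $p=(y,i)$ with $1\le i\le\eta(\{y\})$, and $gp=(gy,i)$.

For each $h$, split $u(h)$ into independent uniform variables and assign them to the particles of $h^{-1}\eta$ by a fixed Borel enumeration. The particle $h^{-1}p$ uses its variable to draw a standard exponential $T_{p,h}$ and an independent point of law $\mu_{h^{-1}y}$. Let $x_{p,h}$ be the image of that point under $h$. Put
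\[
h_n(p)=\operatorname*{argmin}_h\frac{T_{p,h}}{m_n(y)(h)},\qquad
\theta_n(\eta,u)=\sum_p\delta_{x_{p,h_n(p)}}.
\]
The particles are lifted independently with laws $\mu_y$. So $\theta_n$ is Poisson of intensity $\mu$ and projects to $\eta$. Again, $g^{-1}\theta_ng$ is obtained by replacing $m_n$ with $m_n^g$.

Two probability vectors $a,b$ select the same index from the same exponentials with probability
\[
\sum_{h:\,a_hb_h>0}\Big(\sum_k\max\Big(\frac{a_k}{a_h},\frac{b_k}{b_h}\Big)\Big)^{-1}
\ge\frac{\sum_h\min(a_h,b_h)}{\sum_k\max(a_k,b_k)}\ge1-\|a-b\|_1.
\]
The two configurations thus differ on $q^{-1}A$ with probability at most $\int_A\|m_n^g-m_n\|_1\,d\nu$, which tends to $0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be any countably infinite group and $X$ an amenable system. There is a partial factor $\cP$ such that
\[
\Pi(X_t^*)=\cP^*\qquad\text{for every }t>0.
\]
A partial factor has zero Poisson entropy if and only if it is contained in $\cP$. If $G$ is sofic, the same statements hold for each $\Pi_\Sigma$, with a partial factor $\cP_\Sigma$.
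\end{thm}

\begin{proof}
We use only Lemma \ref{lem:split}, formula \eqref{eq:prod} and invariance under isomorphisms, so the proof covers both cases.

Let $\Omega=(X\times\R_+)^*$ and, for an interval $J$, let $\Omega_J=(X\times J)^*$. The projection $X\times[0,t)\to X$ exhibits $X_t^*$ as a Poissonian factor of $\Omega$. By Lemma \ref{lem:split} and Proposition \ref{prop:split},
\begin{equation}\label{eq:cap}
\Pi(X_t^*)=\Pi(\Omega)\cap X_t^*.
\end{equation}
Let $Q$ be the conditional expectation on $\Pi(\Omega)$. For any partition of $\R_+$ into finitely many intervals $J_i$, Proposition \ref{prop:split} and \eqref{eq:prod} give $\Pi(\Omega)=\bigotimes_i\Pi(\Omega_{J_i})$. Hence $Q$ commutes with each $\E[\,\cdot\mid\Omega_{J_i}]$, and
\begin{equation}\label{eq:mult}
Q\prod_iF_i=\prod_iQF_i\qquad(F_i\in L^2(\Omega_{J_i})).
\end{equation}

A vector $F$ is in the first chaos exactly when $F=\sum_i\E[F\mid\Omega_{J_i}]$ for all such partitions. Indeed, these identities kill the constant term and confine each kernel of order at least two to the null set where all its $\R_+$-coordinates coincide. So $Q$ preserves the first chaos $L^2(\mu)\otimes L^2(\R_+)$.

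There it commutes with multiplication by each $1_J$, so it is a direct integral of orthogonal projections $\Phi_s$, $s\in\R_+$. It also commutes with exchanges of intervals, since these induce automorphisms of the system $\Omega$. Thus $\Phi_s$ is almost everywhere a single projection $\Phi$ of $L^2(\mu)$, which commutes with $G$. Let $M$ be its range.

Cut $[0,t)$ into $k$ equal intervals $J_i$ and set $\cE_t(f)=\cE(f\otimes1_{[0,t)})$. The product $\prod_i(1+I(f\otimes1_{J_i}))$ is an orthogonal projection of $\cE_t(f)=\prod_i\cE(f\otimes1_{J_i})$. Its squared norm $(1+t\|f\|^2/k)^k$ tends to $\|\cE_t(f)\|^2$, so it converges to $\cE_t(f)$. Applying \eqref{eq:mult}, we get
\[
Q\cE_t(f)=\cE_t(\Phi f).
\]
The $\cE_t(f)$ are the exponential vectors of $X_t^*$. So $Q$ preserves $L^2(X_t^*)$, and \eqref{eq:cap} yields
\begin{equation}\label{eq:span}
L^2(\Pi(X_t^*))=\overline{\operatorname{span}}\{\cE_t(f):f\in M\}.
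\end{equation}

We now identify $M$; compare \cite[Proposition 2]{Roy}. If $f\ge-1$ is simple, then $\cE_1(f)\ge0$, hence $\cE_1(\Phi f)\ge0$. For every $D$ of finite measure,
\[
\int_D(1+\Phi f)\,d\mu=\E[N_D\,\cE_1(\Phi f)]\ge0.
\]
By density and scaling, $f\le c$ implies $\Phi f\le c$ for all $f\in L^2(\mu)$ and $c\ge0$. In particular $\Phi$ is positive.

For $f\in M$ and $c\ge0$ it follows that $\Phi(f\wedge c)\le f\wedge c$, that is, $\Phi((f-c)^+)\ge(f-c)^+$. As $\Phi$ is a contraction, equality holds. So $M$ is a lattice and, for $c>0$, it contains
\[
1_{\{f>c\}}=\lim_n n\big((f-c)^+-(f-c-1/n)^+\big).
\]
The sets whose indicators lie in $M$ therefore form an invariant ring, and these indicators span $M$. On its essential union this ring generates a partial factor $\cP$ with $M=L^2(\cP)$. Now \eqref{eq:span} gives $\Pi(X_t^*)=\cP^*$.

Finally, for any partial factor $\cC$, Lemma \ref{lem:split} and Proposition \ref{prop:split} give $\Pi(\cC^*)=\cC^*\cap\cP^*$. This equals $\cC^*$ exactly when $\cC\subset\cP$.
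\end{proof}

For an ergodic amenable system, then, either the suspension has trivial Pinsker factor, or $\cP$ is a Poisson-Pinsker factor. The resulting dichotomy for the base holds in general.

\begin{thm}\label{thm:dich}
Let $X$ be a non-atomic ergodic system over any countably infinite group. Either $X$ has totally positive Poisson entropy, or it has a Poisson-Pinsker factor.
\end{thm}

\begin{proof}
Non-null partial factors are factors, by ergodicity. For an increasing sequence of factors we have $(\bigvee\cC_n)^*=\bigvee\cC_n^*$, so by (a) zero Poisson entropy passes to increasing joins. By separability of $L^2(\mu)$, it remains to treat the join $Y\subset Y_1\times Y_2$ of two factors of zero Poisson entropy.

If $Y$ has an atom, then $Y=G/\Lambda$. The group $\Lambda$ acts ergodically on a non-atomic fibre of $X$, so it is infinite, and (b) gives $\Pi(Y^*)=Y^*$.

Otherwise $\omega\in Y^*$ has no multiple points. Choose $A_i\subset Y_i$ of finite measure such that $A_1\times A_2$ is non-null in $Y$, and a non-null $D\subset A_1\times A_2$. Using Borel orders, number the distinct points of the $i$-th projection of $\omega$ that lie in $A_i$. Let $\alpha_D$ record the set of pairs $(j,k)$ of numbers of the coordinates of the points of $\omega$ in $D$. A given pair occurs with probability
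\[
p_{jk}\le\min\big(\mu(D),\ \Pr(N_{A_1}\ge j,\ N_{A_2}\ge k)\big).
\]
By dominated convergence, $H(\alpha_D)\le2\sum_{j,k}\sqrt{p_{jk}}\to0$ as $\mu(D)\to0$.

Together with the two projections, $\alpha_D$ determines $\omega|_D$. Since $GD=Y$, we get $Y^*=Y_1^*\vee Y_2^*\vee\sigma_G(\alpha_D)$. The first two terms lie in $\Pi(Y^*)$ by (a). Hence $\Pi(Y^*)=Y^*$.
\end{proof}

\section{Non-Poissonian Pinsker factors}

Our lower bound on entropy is a relative version of Kerr's theorem \cite{K} on Bernoulli shifts. The proof combines entropy and concentration as in \cite{RZ}.

\begin{prop}\label{prop:noise}
If $L$ is a sofic probability system, then $\Pi(L\times B)\subset L$. In particular, $\Pi(B)$ is trivial when $G$ is sofic.
\end{prop}

\begin{proof}
Let $E\in\Pi(L\times B)$. We absorb the auxiliary copy of $B$ in $(*)$ into the given one. Consider a function $\psi=\psi_0(\beta(\ell),u|_W)$, where $\beta$ is finite-valued, $W\subset G$ is finite, $|\psi_0|\le1$, and each $\psi_0(b,\cdot)$ has mean zero. Such functions span a dense subspace of $L^2(L\times B)\ominus L^2(L)$. So it suffices to prove $\E[\psi1_E]=0$.

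Take $\varepsilon,\alpha,F,E'$ as in $(*)$. After refining $\beta$ and perturbing $\alpha$ and $E'$, we may assume that $\alpha$ depends only on $\beta(\ell)$ and finitely many coordinates of $u$.

Take a sequence of sofic approximations $(\sigma,V)$ with increasingly accurate models $b$ of $\beta$. Let $(U_v)_{v\in V}$ be independent uniform variables and put $u^v(g)=U_{\sigma(g)^{-1}v}$. Evaluate $\alpha$ and $\psi$ at $(b(v),u^v)$ to obtain $a_v$ and $\psi_v$. Set $\psi_v=0$ at the $o(|V|)$ vertices where $g\mapsto\sigma(g)^{-1}v$ is not injective on $W$. Apply the rule defining $1_{E'}$ to $(a_{\sigma(g)^{-1}v})_{g\in F}$ to obtain $f_v\in\{0,1\}$.

For uniform $v$, the law of $(a_v,f_v,\psi_v)$ tends to that of $(\alpha,1_{E'},\psi)$. The random vector $f$ is a function of $a$, so subadditivity and concavity give $H(f)\le|V|(H(\alpha)+o(1))$.

For fixed $y\in\{0,1\}^V$, the sum $S_y=\sum_vy_v\psi_v$ is centred, and changing one $U_v$ changes it by at most $2|W|$. The bounded differences inequality gives $\E\exp(sS_y)\le\exp(s^2|W|^2|V|/2)$ for all real $s$. If $p$ is the law of $f$, Jensen's inequality gives
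\[
s\,\E S_f-H(f)\le\log\E[p(f)\exp(sS_f)]\le\log\sum_yp(y)\,\E\exp(sS_y)\le\tfrac12s^2|W|^2|V|.
\]
Divide by $|V|$, pass to the limit, and let $\varepsilon\to0$. Then $s\,\E[\psi1_E]\le s^2|W|^2/2$ for all $s$, whence $\E[\psi1_E]=0$.
\end{proof}

In the next construction each particle is a tree of infinite pieces. The Pinsker factor sees every piece. Where two particles cross, however, they can be cut and reconnected without changing the pieces.

\begin{prop}\label{prop:tree}
Let $G$ be non-amenable. There are a free ergodic system $X$, with an infinite non-atomic measure, and a non-atomic factor $L$ of $X^*$ such that:
\begin{enumerate}
\item there is a factor map $L\times B\to X^*$ which is the identity on $L$;
\item if $\Pi(X^*)$ is Poissonian, it is not contained in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
For a non-negative function on $G$, let $\|\cdot\|$ denote its norm as a convolution operator on $\ell^2(G)$. By Kesten's criterion there is a finitely supported symmetric probability $m$ with $\|m\|\le1/400$.

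\smallskip\noindent\emph{The pieces.}
Let $(W,\rho)$ be the space of sequences $w=(\epsilon_k,s_k)_{k\ge1}$ with independent coordinates, where $\epsilon_k$ is a fair bit and $s_k$ has law $m^{*k}$. The group $\Delta=\bigoplus_{k\ge1}\Z/2$ acts on $W$ by adding to the bits. Put $c_n(w)=s_n^{\epsilon_n}\cdots s_1^{\epsilon_1}$ and
\[
(g,w)\cdot d=\big(g\,c_n(w)^{-1}c_n(w+d),\ w+d\big),\qquad n\ge\max\operatorname{supp}d.
\]
This does not depend on $n$. It defines a free action of $\Delta$ on $G\times W$ which preserves counting measure times $\rho$ and commutes with left translations. We call its orbits \emph{cubes}.

Let $\kappa$ be the sum, over $d\ne0$, of the laws of the increments $c_n(w)^{-1}c_n(w+d)$. It is symmetric. If $\max\operatorname{supp}d=k$, the increment is $c_{k-1}(w)^{-1}s_k^{\pm1}c_{k-1}(w+d)$, whose law is an average of two-sided translates of $m^{*k}$. Hence $\|\kappa\|\le\sum_k2^{k-1}400^{-k}<1/200$.

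\smallskip\noindent\emph{The base.}
Let $\Gamma=\Delta_1*\Delta_2$ be the free product of two copies of $\Delta$. A \emph{rooted particle} is a map $\xi=(\varphi,w_1,w_2):\Gamma\to G\times W\times W$ such that
\[
(\varphi(\gamma d),w_i(\gamma d))=(\varphi(\gamma),w_i(\gamma))\cdot d\qquad(\gamma\in\Gamma,\ d\in\Delta_i).
\]
It is freely specified by its \emph{site} $\varphi(e)$ and by one value of $w_i$ on each coset $\gamma\Delta_i$, for $i=1,2$. Its \emph{marks} are $w_1(e)$ and $w_2(e)$. Give the site counting measure and make the other data independent with law $\rho$. The resulting measure $\tilde\mu$ is preserved by left translation of $\varphi$ and by the rerooting maps $\xi\mapsto\xi(\gamma\,\cdot)$. These two actions commute.

As for a tree-indexed random walk \cite{BP}, the increments along a reduced word are independent. Given $\varphi(e)=e$, the expected number of $\gamma\ne e$ with $\varphi(\gamma)=g$ is therefore $R(g)$, where
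\[
R=2\sum_{j\ge1}\kappa^{*j},\qquad\|R\|<1/50.
\]
So $\varphi$ has finite fibres. Also, each $w_i$ is almost surely injective. Rerooting is thus free and has a measurable fundamental domain: take the first element of $\varphi(\Gamma)$ in an enumeration of $G$, and the least value of $w_1$ above it in a Borel order.

Let $(X,\mu)$ be the quotient, so that $\int\sum_{\xi\in x}F(\xi)\,d\mu(x)=\int F\,d\tilde\mu$. The rooted versions of a particle $x\in X$ are its \emph{visits}. The measure $\mu$ is non-atomic and $G$-invariant, and $G$ acts freely because $w_1$ is injective.

An invariant function on $X$ is a $\Gamma$-invariant function of the independent data on the cosets. Since $\Gamma$ can move any finite set of cosets off itself, $X$ is ergodic. The set $A$ of particles visiting $e$ satisfies $0<\mu(A)\le1$ and $\mu(A\cap gA)\le R(g)$ for $g\ne e$. As $R\in\ell^2(G)$, the measure $\mu$ is infinite.

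\smallskip\noindent\emph{The cubes lie in the Pinsker factor.}
For $\omega\in X^*$, let $\ell_i\subset G\times W$ be the set of pairs (site, $i$-th mark) of all visits of its particles. Distinct visits almost surely have distinct $i$-th marks. The set $\ell_i$ is a union of cubes, with intensity counting measure times $\rho$. The visits at $g$ define a bijection $M_g$ between the points of $\ell_1$ and of $\ell_2$ above $g$. These data determine the action of $\Gamma$ on the visits, and hence $\omega$.

Let $\alpha_n$ record, for each value of $(s_1,\dots,s_n)$, the number of points of $\ell_i$ above $e$ having that value and $\epsilon_1=\dots=\epsilon_n=0$. There are $\exp O(n^2)$ such counts, with total mean $2^{-n}$. A count of mean $a$ has entropy at most $(1+a)\log(1+a)-a\log a$. Concavity gives $H(\alpha_n)=O(n^22^{-n})$.

Acting by $(\epsilon_1,\dots,\epsilon_n,0,\dots)$ sends the points of $\ell_i$ above $g$ with prescribed $(\epsilon_k,s_k)_{k\le n}$ bijectively onto the points counted by one entry of a translate of $\alpha_n$. So the number of points of $\ell_i$ in any cylinder is $\sigma_G(\alpha_n)$-measurable for all large $n$. Hence $\ell_1$ and $\ell_2$ are $\Pi(X^*)$-measurable.

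\smallskip\noindent\emph{Good sites.}
Form a bipartite multigraph on the sites and the cubes of $\ell_1,\ell_2$, in which each point of $\ell_i$ joins its site to its cube. Call a site \emph{good} if it has exactly two visits and lies on no cycle, double edges being cycles. This depends only on $\ell_1,\ell_2$. The two visits at a good site belong to different particles, since a reduced word leading from one to the other would give a cycle through the site.

We claim that $e$ is good with positive probability. Take independent rooted particles $\xi,\xi'$ with site $e$ and an independent Poisson process $\omega'$. Let $\mathcal T$ be the event that $e$ has exactly two visits, made by different particles. By the Mecke formula, the law of $\omega$ restricted to $\mathcal T$ is half the law of $\omega'+\delta_\xi+\delta_{\xi'}$, restricted to the event that the two roots are the only visits at $e$.

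A rooted particle consists of two independent \emph{branches}. The $i$-th is formed by $w_i(e)$ and the restriction to reduced words beginning in $\Delta_i$. Suppose the roots are the only visits at $e$, but $e$ is not good. Then two of the four branches are connected away from $e$. A shortest connection gives sites $g_0,\dots,g_k$, with $k\ge0$, such that the two branches have non-root visits at $g_0$ and $g_k$ respectively, and distinct particles $x_1,\dots,x_k$ of $\omega'$ such that $x_j$ visits both $g_{j-1}$ and $g_j\ne g_{j-1}$.

For each of the six pairs of branches, the Mecke formula bounds the expected number of these connections by $R^{*(k+2)}(e)$. Moreover $\omega'$ avoids $e$ with probability at least $\exp(-1)$. So $e$ is good for $\omega'+\delta_\xi+\delta_{\xi'}$ with probability at least
\[
\exp(-1)-2R(e)-6\sum_{k\ge2}R^{*k}(e)\ge\exp(-1)-\tfrac6{49}>0.
\]
This proves the claim.

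\smallskip\noindent\emph{Reconnecting particles.}
On $\mathcal T$, exchange the second branches of the two particles at $e$. By the description above, this preserves the measure. It fixes $\ell_1$, $\ell_2$ and all $M_g$ with $g\ne e$, and replaces $M_e$ by the other bijection. The same holds at every site.

Let $L$ be generated by $\ell_1$, $\ell_2$ and the $M_g$ at sites that are not good. It is non-atomic because $\rho$ is. At each good site, encode $M_g$ by one bit, saying whether it preserves a fixed Borel order on $W$. Given $L$, the law of these bits is invariant under flipping any one of them, so they are independent and fair. Reading the bit at $g$ from $u(g)$ proves (1).

Suppose $\Pi(X^*)=\cP^*$. Apply \eqref{eq:int} to the number of points of $\ell_i$ in a set of finite measure. It shows that $x\mapsto(\ell_1(\delta_x),\ell_2(\delta_x))$ is $\cP$-measurable. Thus $\cP^*$ determines which points of $\ell_1$ and $\ell_2$ come from the same particle. It therefore determines the bits at good sites, which are not $L$-measurable. This proves (2).
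\end{proof}

We do not know whether this $L$ is always sofic. But if it violates the conclusion of Proposition \ref{prop:noise}, that failure yields another counterexample.

\begin{thm}\label{thm:iff}
Let $G$ be sofic or, more generally, let $\Pi(B)$ be trivial. The following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item $\Pi(X^*)$ is Poissonian for every system $X$ with an infinite non-atomic measure.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) is Roy's theorem, and is contained in Theorem \ref{thm:main}. Conversely, assume (2). We first show that $\Pi(L\times B)\subset L$ for every non-atomic probability system $L$.

Let $X'=L\sqcup(G\times\R_+)$, so that $X'^*\cong L^*\times B$, and write $\Pi(X'^*)=\cP^*$. The count $N_L$ is invariant, so $L\in\cP$ by (b) and \eqref{eq:int}. Hence $\cP^*=\cP_1^*\otimes\cP_2^*$ with $\cP_1^*\subset L^*$ and $\cP_2^*\subset B$.

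The invariant set $\{N_L=0\}$ is a copy of $B$. By (c), $\cP_2^*=\Pi(B)$, which is trivial. The invariant set $\{N_L=1\}$ is a copy of $L\times B$, so (c) now gives $\Pi(L\times B)\subset L$.

If $G$ were non-amenable, we could apply this to the factor $L$ of Proposition \ref{prop:tree}. Its first assertion and (a) would give $\Pi(X^*)\subset L$, contradicting its second assertion.
\end{proof}

All probability systems over a treeable group are sofic \cite{EL,P}. For non-amenable treeable groups, Propositions \ref{prop:noise} and \ref{prop:tree} therefore give a counterexample with a free ergodic base. A simpler construction does the same for many other groups and identifies the Pinsker factor exactly.

\begin{prop}\label{prop:free}
Let $G$ be sofic, with a non-abelian free subgroup $\Lambda$ of infinite index which is an intersection of finite index subgroups. There is a free ergodic system $X$, with an infinite non-atomic measure, such that $\Pi(X^*)$ is not Poissonian.
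\end{prop}

\begin{proof}
Let $S$ be a basis of $\Lambda$ and $V=\bigsqcup_{s\in S}G/\langle s\rangle$. For $c\in G/\Lambda$, let $V_c$ consist of the cosets in $V$ contained in $c$. Put $X=\bigsqcup_c[0,1]^{V_c}$, with product Lebesgue measure on each part and with $G$ acting by translation. The action is ergodic, since $\Lambda$ has only infinite orbits on $V_\Lambda$. It is free, since $\Lambda$ acts faithfully there.

Let $N_c$ be the number of points of $\omega$ in the part $c$. For $v\in V_c$, let $\ell_v$ be the unordered set of their $v$-coordinates. Each $\ell_v$ is fixed by an infinite cyclic group, so $L=\sigma(\ell_v:v\in V)$ lies in $\Pi(X^*)$ by (b).

Fix $s_0\in S$. The edges $\{g\langle s_0\rangle,g\langle s\rangle\}$, for $g\in c$ and $s\ne s_0$, make $V_c$ a Bass--Serre tree. Along each edge $\{v,v'\}$ the points of $\omega$ give a bijection $\ell_v\to\ell_{v'}$. These bijections and $L$ determine $\omega$.

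Number the $N_c$ points at random. Given $L$, their rank orders at the different vertices are independent uniform permutations. Since $V_c$ is a tree, the edge bijections are then independent and uniform too. Generate those indexed by $g$ from $u(g)$. This makes $X^*$ a factor of $L\times B$ over $L$. It also shows that $L\ne X^*$.

Next, $L$ is a factor of the product of $(N_c)_{c\in G/\Lambda}$ and $[0,1]^V$. Replace $\Lambda$ by finite index subgroups decreasing to it, and the Poisson law by finitely supported rational laws. This approximates $(N_c)$ by processes on finite $G$-sets with uniform measure. The system $[0,1]^V\cong(V\times\R_+)^*$ is weakly contained in $B$ by Proposition \ref{prop:split}, so it has models along any sofic approximation. Products of these models with the finite $G$-sets show that $L$ is sofic.

Proposition \ref{prop:noise} and (a) now give $\Pi(X^*)=L$. For $v\in V_c$ and $D=\{x\in[0,1]^{V_c}:x(v)\le r\}$, the count $N_D$ is $L$-measurable. These sets generate $X$. If $L$ were Poissonian, \eqref{eq:int} would force $L=X^*$.
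\end{proof}

This applies to $\mathrm{SL}_n(\Z)$ for $n\ge3$, with $\Lambda$ the level $3$ congruence subgroup of an upper left copy of $\mathrm{SL}_2(\Z)$. It also applies to every residually finite group with a finite index subgroup mapping onto a non-abelian free group. After passing to a further finite index subgroup, such a group has a free retract of rank two and infinite index, and retracts of residually finite groups are separable. This covers non-abelian free groups, $\mathrm{SL}_2(\Z)$ and hyperbolic surface groups.

\section{Spectral properties}

Let $\lambda$ be the regular representation of $G$. A representation is \emph{singular} if none of its non-zero subrepresentations embeds in $\lambda$. By \cite[Theorem 1.2]{S2}, a singular subrepresentation of the $L^2$-space of a free probability system consists of Pinsker-measurable functions.

\begin{prop}
If $X$ is amenable and $\cP$ is as in Theorem \ref{thm:main}, then $L^2(\mu)\ominus L^2(\cP)$ embeds in a countable multiple of $\lambda$.
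\end{prop}

\begin{proof}
Let $\mathcal H$ be the largest singular subrepresentation of $L^2(\mu)$. Its orthocomplement embeds in a countable multiple of $\lambda$. Seward's theorem, applied to $X^*\times B$, gives $I(\mathcal H)\subset L^2(\Pi(X^*))=L^2(\cP^*)$. Hence $\mathcal H\subset L^2(\cP)$.
\end{proof}

Since the matrix coefficients of $\lambda$ vanish at infinity, we obtain the following.

\begin{cor}
Let $X$ be amenable. If it has totally positive Poisson entropy, then it is of zero type: $\mu(A\cap gA)\to0$ as $g\to\infty$ whenever $\mu(A)<\infty$. If its $\sigma$-algebra is generated by a singular subrepresentation of $L^2(\mu)$, then it has zero Poisson entropy.
\end{cor}

The last assertion fails without amenability. In Proposition \ref{prop:free}, each generating set $D$ is fixed by an infinite subgroup, so the indicators $1_D$ span a singular subrepresentation. Yet $\Pi(X^*)\ne X^*$.

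\end{document}
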